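\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{tm}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Generalized Bochner theorem with arbitrary gaps: infinitely many polynomial solutions force the Askey-Wilson grid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that the irreducible difference equation
$$A(s)P(z(s+1))+B(s)P(z(s))+C(s)P(z(s-1))=\lambda P(z(s))$$
on an arbitrary grid of distinct points has polynomial solutions for infinitely many $\lambda$. Nothing is assumed about their degrees or about multiplicities. We prove that: (i) for some polynomial $\phi$ the grid $\phi(z(s))$ is an Askey-Wilson grid for large $s$; (ii) apart from finitely many $\lambda$, the solutions have the form $g(z)p(\phi(z))$ with a fixed polynomial $g$; (iii) if this grid is $q$-quadratic, the polynomials $p$ are Darboux transforms of Askey-Wilson polynomials, provided that $q$ is transcendental or that the degrees do not grow like a tower of exponentials. The theorem of Vinet and Zhedanov requires a solution of every degree. No finite number of solutions implies (i).
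\end{abstract}

\section{Introduction}
Bochner \cite{Bo} found all second-order differential operators with a polynomial eigenfunction of each degree. The difference version of his problem concerns the equation
\begin{equation}\label{main}
A(s)P(z(s+1))+B(s)P(z(s))+C(s)P(z(s-1))=\lambda P(z(s)),\qquad s\ge1 .
\end{equation}
Here $z(0),z(1),\dots$ are distinct complex numbers, $A(s)C(s)\ne0$, and the grid is as unknown as the coefficients. (For a two-sided grid our results apply to each half.) We call $\lambda$ an {\it eigenvalue} if (\ref{main}) has a nonzero polynomial solution. An {\it Askey-Wilson grid} (AW-grid) is a sequence with infinitely many values such that
\begin{equation}\label{AWg}
x(s+1)+x(s-1)=\beta x(s)+\gamma .
\end{equation}
Thus $x(s)$ equals $c_1q^s+c_2q^{-s}+c_0$, or $c_2s^2+c_1s+c_0$, or $(-1)^s(c_1s+c_2)+c_0$. The first grid is {\it $q$-quadratic} if $c_1c_2\neq0$.

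The Askey-Wilson polynomials \cite{AW} solve (\ref{main}) on such grids. Gr\"unbaum and Haine \cite{GH} and Ismail \cite{Is} proved the converse for a given AW-grid. Finite grids were treated by Leonard \cite{Leo} and Terwilliger \cite{Ter}. Vinet and Zhedanov \cite{VZ} proved that an infinite grid must be an AW-grid if there is a solution of every degree and the eigenvalues are distinct. See \cite{Ca1} for a recent account of admissible grids.

Solutions of some degrees may well be absent. This happens for the exceptional polynomials \cite{GKM}, whose difference analogues were constructed by Odake and Sasaki \cite{OS} and Dur\'an \cite{Du}. For differential operators, Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} showed that exceptional families are Darboux transforms of classical ones. Their theorem, like the recent classifications in higher order \cite{CS,Ca2}, allows at most finitely many missing degrees.

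In this paper we assume only that there are infinitely many eigenvalues. Theorem 1 states that there are polynomials $\phi,g$ such that $\phi(z(s))$ is an AW-grid for large $s$, and such that for all but finitely many eigenvalues every polynomial solution is $g(z)p(\phi(z))$ with a polynomial $p$. Section 6 shows that none of these qualifications can be dropped.

Theorem 2 identifies the polynomials $p$ on the $q$-quadratic grid as Darboux transforms of Askey-Wilson polynomials. For transcendental $q$ it needs no further hypothesis. For algebraic $q$ we assume that the degrees $N_1<N_2<\cdots$ of the solutions satisfy
\begin{equation}\label{sparse}
\liminf_{k\to\infty}\frac{\log N_{k+1}}{N_k}=0 .
\end{equation}
This allows, for example, $N_k=2^{2^k}$.

The method of \cite{VZ} starts from the solutions of lowest degrees, which we do not have. We work instead with the Zariski closure of the grid. Two results from number theory are used.

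\medskip
\noindent{\bf (SML)} (Skolem, Mahler, Lech \cite{Le}.) If no ratio of two of the numbers $\mu_1,\dots,\mu_r\in\C^*$ is a root of unity, and the polynomials $p_i$ are not all zero, then $\sum p_i(n)\mu_i^n$ vanishes for only finitely many integers $n\ge0$.

\noindent{\bf (BF)} (Baker, Fel'dman \cite[Theorem 3.1]{Ba}.) If $\alpha$ is algebraic and not a root of unity, there are $c,C>0$ with $|\alpha^h-1|\ge ch^{-C}$ for all integers $h\ge1$.

\section{Reducing to a problem on algebraic curves}
From now on (\ref{main}) has infinitely many eigenvalues. Each eigenspace has dimension at most two. Choose a basis of monic polynomials in each, and let $\PP$ be the union of these bases. The letters $n,\lambda$ denote the degree and the eigenvalue of a variable member $P\in\PP$. ``Almost all'' means all but finitely many. Since $\PP$ is linearly independent, $n\to\infty$.

\begin{lem}\label{Lur}
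Let a field $\mathbb K$, $\C\subset\mathbb K\subset\C(z)$, contain all ratios of an infinite linearly independent family of polynomials. Then $\mathbb K=\C(\phi)$ with a polynomial $\phi$, and the members of the family have the form $g(z)p(\phi(z))$, where $g$ is a fixed polynomial and the $p$ are polynomials.
\end{lem}
\pf By L\"uroth's theorem $\mathbb K=\C(\phi)$, and we may take $\phi(\infty)=\infty$. Fix a member $P_0$ and write $P/P_0=f_P(\phi)$. The $f_P$ have poles of unbounded order at $\infty$, whereas the finite poles of $P/P_0$ are bounded by the zeros of $P_0$. Hence $\phi$ has no finite pole, and the $f_P$ have a least common denominator $D$. The polynomials $p=Df_P$ have no common zero, and $P=g\,p(\phi)$ with $g=P_0/D(\phi)$. So $g$ has no finite pole. \eop

Apply the lemma to the field generated by the ratios of $\PP$. The polynomials $p$ satisfy an equation of the form (\ref{main}) on the grid $\phi(z(s))$, and it suffices to study that equation. We may thus assume that {\it the ratios generate $\C(z)$}. The price is that (\ref{main}) holds only for large $s$, and that each value of the grid may occur finitely many times.

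Let $\Gamma\subset\C^3$ be the Zariski closure of the triples $(z(s-1),z(s),z(s+1))$, $s\ge s_0$, with $s_0$ so large that increasing it does not change $\Gamma$. No coordinate is constant on a component of $\Gamma$. Consider the triples $(u_-,u,u_+)$ for which there exist $a,b,c$ with $ac\ne0$ and
\begin{equation}\label{link}
aP(u_+)+bP(u)+cP(u_-)=\lambda P(u)\qquad\mbox{for all }P\in\PP .
\end{equation}
By Hilbert's basis theorem they form a constructible set. It is dense in $\Gamma$, so (\ref{link}) holds at the generic point of each component.

All valuations $w$ in Sections 2--4 are trivial on $\C$. Put $e(u)=\max(0,-w(u))$. Then $w(P(u))=-ne(u)$ if $e(u)>0$, and $w(P(u))\ge0$ otherwise. If $\pi$ is a fixed nonzero polynomial over the valued field, then $w(\pi(\lambda))$ takes the same finite value for almost all $P$.

\begin{lem}
Every component of $\Gamma$ is a curve.
\end{lem}
\pf Otherwise one of $u_\pm$, say $u_+$, is transcendental over $\C(u)$ at the generic point. Take a derivation $\partial$ over $\C(u)$ with $\partial u_+=1$. Both $\partial$ and $\partial^2$ send $(\lambda-b)P(u)$ to a fixed multiple of $P(u)$, so a nontrivial combination of them annihilates it. Then (\ref{link}) gives
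$$\sum_{i\le2}a_iP^{(i)}(u_+)+\sum_{i\le2}c_iP^{(i)}(u_-)=0,$$
where the $a_i$ are not all zero. Suppose that $u_+$ is transcendental over $\C(u_-)$, and take $w$ trivial on $\C(u_-)$ with $w(u_+)<0$. The leading coefficient of the first sum is governed by a nonzero polynomial in $n$, so this sum has valuation $nw(u_+)+O(1)$. The valuation of the second sum is bounded below, a contradiction.

Thus $u_+$ and $u_-$ are algebraically dependent, and $u$ is transcendental over $\C(u_+,u_-)$. A valuation trivial on this field with $w(u)<0$ now contradicts (\ref{link}). \eop

Let $\Omega$ be an algebraic closure of the field of rational functions in one variable. A {\it point} is an element of $\Omega\setminus\C$. A {\it link} is a triple of points which is a generic point of a component of $\Gamma$. Its first two entries form an {\it edge}, as do its last two. The {\it type} of an edge is the irreducible plane curve on which it lies. There are finitely many types, and each point belongs to a bounded number of links. A {\it chain} is a sequence $(u_j)_{j\in\mathbb Z}$ in which all consecutive triples are links.

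Two distinct irreducible curves have finite intersection. So for large $s$ the triple at $s$ lies on a single component of $\Gamma$, whose right edge type is the left edge type of the component at $s+1$. Every component occurs for infinitely many $s$. Hence every link lies in a chain, and every edge can be continued, in either direction, to an edge of any given type.

For a point $u$ put $v(u)=(P(u))_{P\in\PP}\in\Omega^{\PP}$, and let $\lambda$ act coordinatewise. As the ratios generate $\C(z)$, distinct points have non-proportional vectors in $\Omega^\PP$. Let $V$ be the quotient of $\Omega^\PP$ by the finitely supported vectors. It is a vector space over $\Omega(\lambda)$. Along a chain, the vectors $v_j=v(u_j)$ satisfy
\begin{equation}\label{rec}
a_jv_{j+1}+b_jv_j+c_jv_{j-1}=\lambda v_j,\qquad a_jc_j\ne0 .
\end{equation}

\begin{lem}\label{rank}
For every chain, $v_0$ and $v_1$ are linearly independent over $\Omega(\lambda)$ in $V$. For every valuation the numbers $e(u_j)$ are all equal, except possibly for one which is smaller.
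\end{lem}
\pf If $v_0,v_1$ are dependent, then $v_{j+1}=R_jv_j$ for all $j$, with $R_j\in\Omega(\lambda)^*$ and $a_jR_j+c_j/R_{j-1}=\lambda-b_j$. Edges of one type are conjugate, so the degrees of the rational maps $R_j$ are bounded. If $R_{j-1}(\infty)\ne0$, then $R_j(\infty)=\infty$ and $\deg R_j=\deg R_{j-1}+1$, and this continues for all larger $j$. If $R_j(\infty)=0$ for all $j$, then $\deg R_{j-1}=\deg R_j+1$ for all $j$. Both cases are impossible.

Let $\omega$ be the determinant in the basis $v_0,v_1$. By (\ref{rec}), for $i\ne j$, $\omega(v_i,v_j)$ is a polynomial in $\lambda$ of exact degree $|i-j|-1$, and
\begin{equation}\label{three}
\omega(v_j,v_k)v_i+\omega(v_k,v_i)v_j+\omega(v_i,v_j)v_k=0
\end{equation}
holds in $\Omega^\PP$. Take valuations and let $n\to\infty$. For distinct $i,j,k$ we see that the largest of $e(u_i),e(u_j),e(u_k)$ is attained at least twice. This proves the second assertion. \eop

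It follows that the $v_j$ are linearly independent over $\Omega$, because
\begin{equation}\label{Vk}
V_k:=\mathrm{span}_\Omega(v_{1-k},\dots,v_k)=\{\pi v_0+\tilde\pi v_1:\ \pi,\tilde\pi\in\Omega[\lambda]\mbox{ of degree}<k\}
\end{equation}
has dimension $2k$. By Cramer's rule $a_j,b_j,c_j\in\C(u_{j-1},u_j,u_{j+1})$.

\begin{lem}\label{ind}
Let $u_1,\dots,u_r$ be distinct points with a pole of the same order at a place $w$.

(a) If the value at $w$ of each $u_i/u_j$ is either $1$ or not a root of unity, then a nontrivial relation $\sum c_iP(u_i)=0$, $c_i\in\Omega$, holds only for polynomials $P\in\C[z]$ of bounded degree.

(b) If these values lie in a finitely generated group containing $N$ roots of unity, then the $v(u_i)$ span a space of dimension at least $r/N$ in $V$.
\end{lem}
\pf In a local parameter $\epsilon$ write $u_i=\mu_i\epsilon^{-e}(1+O(\epsilon))$. Then
$$E(n):=\sum c_iu_i^n=\epsilon^{-ne}\sum_k\chi_k(n)\epsilon^k,$$
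where each $\chi_k$ is a combination of the $\mu_i^n$ with polynomial coefficients. By Vandermonde's determinant there is a first $\chi_k$ which is not identically zero. By (SML) it does not vanish for large $n$. For such $n$ we have $w(E(n))<w(E(n'))$ for all $n'<n$, which gives (a). For (b), write the group as the product of its torsion subgroup and a free group, and sort the points by the torsion component of $u_i/u_1$. \eop

The ratios of the coordinates of $\Gamma$ take finitely many finite nonzero values at the places where a coordinate has a pole. We denote by $\mathfrak M$ the group generated by these values, and by $N$ the number of roots of unity in $\mathfrak M$.

\section{Parametrization of the grid}
\begin{lem}\label{det}
Every edge has exactly one continuation to the right and one to the left.
\end{lem}
\pf By symmetry we consider only the right. If some edge has two continuations, then by returning repeatedly to its type we obtain arbitrarily many chains, say $B$, which agree for $j\le1$. They have the same spaces $V_k$, and on each of them $v_j\in V_j\setminus V_{j-1}$ for $j\ge2$.

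Two such chains never merge. Indeed, let $u'_j=u_j$ and $u'_{j+1}=u_{j+1}$, with $j\ge2$. By (\ref{rec}),
$$v'_{j-1}\in\mathrm{span}(v_{j-1},v_j,v_{j+1})\cap V_{j-1}=\Omega v_{j-1}.$$
So $u'_{j-1}=u_{j-1}$, and we can descend to $j=1$. Thus for large $j$ the $B$ edges $(u_j,u_{j+1})$ are distinct. They contain at least $B/D$ distinct points $u_j$, where $D$ bounds the number of edges at a point.

Take a place at which $u_0$ has a pole. By Lemma \ref{rank}, for large $j$ all these points have a pole of one order there, and their ratios have values in $\mathfrak M$. Hence $V_k$ contains the vectors of $(B/D)(k-O(1))$ such points. Lemma \ref{ind}(b) gives $B\le2ND$, a contradiction. \eop

Consequently the types form a single cycle, of some length $m$. For a fixed chain, all $u_j$ lie in the field $\F=\C(u_0,u_1)$, and this field has an automorphism $\sigma$ with $\sigma u_j=u_{j+m}$. The order of $\sigma$ is infinite, since the $u_j$ are distinct.

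By Lemma \ref{rank}, a pole of any $u_j$ is a pole of $u_0$ or of $u_1$. So these poles form a finite nonempty set permuted by $\sigma$. Replacing $m$ by a multiple, we may assume that $\sigma$ fixes each of them. The sequence $e(u_j)$ is then periodic at each place, hence constant by Lemma \ref{rank}. Thus {\it all points of a chain have the same poles, with the same orders}.

A curve with an automorphism of infinite order fixing a point is rational. (This excludes the elliptic grids, which in \cite{VZ} are excluded by a computation at infinity.) We obtain $\F=\C(y)$ and $u_j=\xi_j(y)$, with one of two possibilities:
\begin{itemize}
\item[(M)] $\sigma y=Qy$, where $Q$ is not a root of unity, and the $\xi_j$ are Laurent polynomials;
\item[(A)] $\sigma y=y+1$, and the $\xi_j$ are polynomials.
\end{itemize}
In both cases we can arrange that $\xi_j=\alpha_jy^e+\cdots$ at $\infty$, with $e\ge1$ independent of $j$. Up to a shift of the index, the chains are exactly the sequences $(\xi_j(\eta))$, where $\eta$ is a point. We also note that
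\begin{equation}\label{delta}
\omega(\sigma v,\sigma v')=\delta\,\sigma(\omega(v,v')),\qquad\delta=\omega(v_m,v_{m+1})\in\C(y)^*.
\end{equation}
Here $\delta$ does not depend on $\lambda$.

\section{Functional equation for the grid $z(s)$}
Several chains may pass through one point, and we have to compare them.

\begin{lem}\label{meet}
Two chains with a common point generate the same field. This field has an automorphism which shifts each of them along itself by a nonzero number of steps.
\end{lem}
\pf Fix a nonprincipal ultrafilter on $\PP$, and let $k$ be the corresponding ultrapower of $\C$. We regard $n$, $\lambda$ and the coefficients of $P$ as elements of $k$. Both $n$ and $\lambda$ are transcendental over $\C$. Relation (\ref{three}) for the indices $j-m,j,j+m$ shows that $f=P(\xi_j(y))$ satisfies
\begin{equation}\label{scal}
a\,\sigma f+b\,f+c\,\sigma^{-1}f=0,
\end{equation}
with nonzero $a,b,c\in\C[y,\lambda]$ having no common factor.

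\medskip
{\it Case} (M). Write $f=\alpha_j^ny^{en}\Psi_j(y)$ with $\Psi_j\in1+y^{-1}k[[1/y]]$, and put $t=Q^{en}$. Let $a_0,b_0,c_0\in\C[\lambda]$ be the coefficients of the highest power of $y$ occurring in $a,b,c$. Put $\chi(X)=a_0X+b_0+c_0/X$. Then $\chi(t)=0$, so $\C(\lambda,t)$ is algebraic over $\C(t)$. By (SML), $n$ is transcendental over this field.

By (\ref{delta}), the leading term of $c/a$ in $y$ does not depend on $\lambda$. If $\chi(tQ^{-i})=0$ for some $i\ge1$, we would therefore have $t^2Q^{-i}=c_0/a_0\in\C$, which is false. So (\ref{scal}) determines the coefficients of $\Psi_j$ recursively, and they lie in $\C(\lambda,t)$.

For every $\zeta$ with $\alpha_j\zeta^e=\alpha_0$ there is a series $h=\zeta y(1+O(1/y))$ with $\xi_j(h(y))=\xi_0(y)$. Suppose that $h=\zeta y(1+\theta y^{-i}+\cdots)$ with $\theta\ne0$. Comparing the coefficients of $y^{-i}$ in
$$\Psi_0(y)=(1+\theta y^{-i}+\cdots)^{en}\,\Psi_j(h(y)),$$
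we get $en\theta\in\C(\lambda,t)$, a contradiction. Hence $\xi_j(\zeta y)=\xi_0(y)$ for every such $\zeta$. In particular all $\xi_j$ are functions of $y^e$, so $e=1$. The same argument applies at $y=0$ if this is a pole.

Thus each $\xi_j$ is a rescaling of one function $c_1y+c_0+c_2/y$. The equality $\xi_i(\eta)=\xi_j(\eta')$ then implies $\eta'=\mathrm{const}\cdot\eta^{\pm1}$, and $\eta\mapsto Q\eta$ is the required automorphism.

\medskip
{\it Case} (A). We first show that $|\lambda|\to\infty$ along the ultrafilter, by saturating a lattice as in the theory of regular singularities \cite{GL}. Reversing the chain if necessary, assume that $\delta(\infty)$ is finite.

Let $E$ be the vector space over $k((1/y))$ with basis $v_0,v_1$. It contains all $v_j$ by (\ref{rec}), and $\sigma$ acts on it semilinearly. The linear form $\pi(v_j)=P(\xi_j(y))/P(\xi_0(y))$ satisfies
$$\pi(\sigma v)=r\,\sigma(\pi v),\qquad r=\frac{P(\xi_0(y+1))}{P(\xi_0(y))}=1+\frac{en}y+\cdots .$$
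Its kernel is spanned by $\kappa=v_1-\pi(v_1)v_0$, and $\sigma\kappa=(\delta/r)\kappa$. Define the operator
$$\Theta=y(\sigma-1)\ \mbox{ if }\delta(\infty)=1,\qquad\Theta=y(\sigma-1)(1-\sigma^{-1}\circ\delta)\ \mbox{ otherwise}.$$
It does not increase the order of growth in $y$, either on $\ker\pi$ or on $E/\ker\pi$. On the quotient it multiplies the constant term of a bounded series by $\theta n$, where $\theta\in\C^*$ equals $e$ or $e(1-\delta(\infty))$.

So $\Theta$ preserves the $k[[1/y]]$-lattice spanned by $v_0$ and $y^K\kappa$ for large $K$. Hence the coordinates of all $\Theta^iv_0$, which lie in $\C(y)[\lambda]$, belong to $y^{K'}\C[\lambda][[1/y]]$ for a fixed $K'$. The ring $\C[\lambda][[1/y]]$ is Noetherian, so some $\Theta^iv_0$ is a combination of the preceding ones over this ring. Apply $\pi$ and take constant terms. We find that $n$ is integral over $\C[\lambda]$. Therefore $|\lambda|\to\infty$.

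Next we rescale at a maximum point, as in Wiman-Valiron theory \cite{Ha}. All limits are taken along the ultrafilter. Put $F(w)=P(w^e)$, $w\in\C$. Fix $\rho>0$, and let $w_P$ maximize $|F(w)|\exp(-\rho|w|)$. If $w_P$ had a finite limit, $F/F(w_P)$ would converge to a nonzero entire function. But dividing (\ref{rec}) by $\lambda$ shows that this limit is zero. So $w_P\to\infty$.

Since $|F(w_P+t)/F(w_P)|\le\exp(\rho|w_P+t|-\rho|w_P|)$, the quotient converges to an entire function bounded by $|\exp(\ell t)|$, where $\ell=\rho\lim\bar w_P/|w_P|$. The limit equals $1$ at $t=0$. Hence
\begin{equation}\label{expl}
F(w_P+t)/F(w_P)\to\exp(\ell t)\quad\mbox{locally uniformly},\qquad|\ell|=\rho .
\end{equation}

Let $d^e=\alpha_j$. There is $y=w_P/d+O(1)$ with $\xi_j(y)=w_P^e$, and then $\xi_j(y\pm1)=(w_P\pm d+o(1))^e$. For large $\lambda$ the coefficients in (\ref{scal}) have no common zero in $y$. By (\ref{expl}), the equation $aX^2+bX+c=0$ at $(y,\lambda)$ has a root tending to $\exp(d\ell)$. Take a second pair $j',d'$, with its own $y'$ and $X'$. For fixed large $\lambda$, the two equations for $X,X'$ and the equation $\xi_j(y)=\xi_{j'}(y')$ define a variety of dimension at most one and of bounded degree. So there is a polynomial $H_P(X,X')$ of norm one and bounded degree, independent of $\rho$, which vanishes on it.

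The limit $H\ne0$ of the $H_P$ satisfies $H(\exp(d\ell),\exp(d'\ell))=0$ for some $\ell$ on every circle $|\ell|=\rho$. It follows that this holds identically in $\ell$, and hence $d'/d\in\Q$.

Taking $j=j'$ we get $e\le2$. If $e=1$, then $\xi_i(\eta)=\xi_j(\eta')$ implies that $\eta'$ is an affine function of $\eta$ with rational slope. A suitable integer translation of $\eta$ is the required automorphism. If $e=2$, all ratios $\alpha_i/\alpha_j$ are positive. Subtract the relations (\ref{link}) of two links with the same middle point, and apply Lemma \ref{ind}(a). It shows that the two links have the same pair of ends. So the two chains coincide up to shift and reversal, and $\sigma$ is the required automorphism. \eop

Let $\OO$ be the connected component of $u_0$ in the graph formed by all points and edges. By Lemma \ref{meet}, every chain in $\OO$ generates $\F$. All points of $\OO$ have the same poles with the same orders, and their ratios have values in $\mathfrak M$ there. Every point of $\OO$ can be written as $\xi_0(\eta)$, and every chain as $(\xi_j(\eta))$, with $\C(\eta)=\F$. Hence the automorphisms of $\F$ that preserve the graph $\OO$ act transitively on its points, and also on its chains.

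\begin{lem}\label{prop}
The component $\OO$ contains finitely many chains, up to re-indexing. For any two of them, after shifting and possibly reversing one, $v_j$ and $v'_j$ are proportional in $V$ for every $j$.
\end{lem}
\pf For a chain $c$ let $M_c\subset V$ be the $\F[\lambda]$-module spanned by its vectors. It is free, and each edge of $c$ gives a basis.

Let $c,c'$ meet, and let $\tau$ be the automorphism of Lemma \ref{meet}. The chains have infinitely many common points in both directions, so $M_c$ and $M_{c'}$ span the same plane over $\F(\lambda)$. The monic generator of the ideal $\{d\in\F[\lambda]:dM_{c'}\subset M_c\}$ is fixed by $\tau$. As $\tau$ has infinite order, this generator lies in $\C[\lambda]$. Up to automorphisms there are finitely many pairs of adjacent edges. So there are a nonzero $d\in\C[\lambda]$ and an integer $r$ such that the transition matrix of any two adjacent edges, multiplied by $d$, is a polynomial of degree at most $r$.

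The vectors of all points within distance $k$ of $u_0$ therefore lie in a space of dimension $2rk+2$. By Lemma \ref{ind}(b) there are $O(k)$ such points. Each chain contributes at least $k-O(1)$ of them, and each point lies on boundedly many chains. So there are finitely many chains.

Thus $M=\sum_cM_c$ is free of rank two. The monic determinant $\Delta$ of the inclusion $M_c\subset M$ is fixed by the shift of $c$, so $\Delta\in\C[\lambda]$. By transitivity it is the same for all $c$. Suppose that $\Delta$ has a root $\lambda_*$. In the plane $M/(\lambda-\lambda_*)M$ each chain then spans at most a line. By transitivity, the images of the $v(u)$, $u\in\OO$, are either all zero or all nonzero. In the second case connectedness puts them on one line. Either case is impossible, because they span the plane. Hence $M_c=M$ for all $c$.

Now let two chains meet, and orient them so that $\tau$ moves both to the right. Suppose that $v'_0$ is proportional to $v_0$, and rescale so that $v_0'=v_0$. Since $(v_0,v_1)$ and $(v_0,v'_1)$ are bases of $M$, we have $v'_1=av_0+bv_1$ with $a\in\F[\lambda]$, $b\in\F^*$. For a common point further to the right, (\ref{rec}) gives
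$$\pi v_1+\tilde\pi v_0=\pi'v'_1+\tilde\pi'v_0,\qquad\deg\tilde\pi<\deg\pi,\quad\deg\tilde\pi'<\deg\pi'.$$
So $\pi=b\pi'$ and $\tilde\pi=a\pi'+\tilde\pi'$, which forces $a=0$. Induction in both directions proves the assertion for chains that meet. The general case follows by connectedness. \eop

Call two points of $\OO$ equivalent if their vectors are proportional in $V$. By Lemma \ref{prop} the classes are finite and are indexed by $\mathbb Z$, and each chain passes through them in order.

The product of the points equivalent to $u$ is fixed by all automorphisms of $\Omega$ over $\C(u)$. Looking at its poles, we see that it is a polynomial $\phi(u)$ whose degree is the size of the class. By transitivity $\phi$ does not depend on $u$. So the classes are exactly fibres of $\phi$.

For a link in $\OO$, the sum $\phi(u_+)+\phi(u_-)$ depends only on the class of $u$. It is therefore fixed by all automorphisms of $\Omega$ over $\C(\phi(u))$, and is a rational function of $\phi(u)$. Its poles are at most those of $\phi(u)$, with at most the same orders. Hence
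\begin{equation}\label{fe}
\phi(u_+)+\phi(u_-)=\beta\phi(u)+\gamma
\end{equation}
with constants $\beta,\gamma$. Every link is conjugate to a link centred at $u_0$, so (\ref{fe}) holds on all of $\Gamma$.

Finally, after finitely many members of $\PP$ are removed, the ratios of the others are constant on the class of $u_0$. They lie in $\C(\phi)$, and Lemma \ref{Lur} applies again. Composing the two changes of variable, we obtain

\begin{tm}
Suppose that (\ref{main}) has infinitely many eigenvalues. Then there are a nonconstant polynomial $\phi$ and a nonzero polynomial $g$ such that:

(i) $x(s)=\phi(z(s))$ is an AW-grid for large $s$;

(ii) for all but finitely many eigenvalues, every polynomial solution has the form $g(z)p(\phi(z))$ with a polynomial $p$.
\end{tm}

{\it Remark}. Almost all degrees are congruent modulo $\deg\phi$. So $z(s)$ itself is an AW-grid for large $s$, unless almost all degrees lie in one residue class modulo some $d\ge2$. This covers the setting of \cite{VZ} and every family with finitely many missing degrees.

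\section{Identification of the polynomials}
Assume now that $x(s)$ is $q$-quadratic, and that {\it $q$ is transcendental or (\ref{sparse}) holds}. After an affine change, $x=y+1/y$ with $y=\mathrm{const}\cdot q^s$. We discard the exceptional eigenvalues and put $f(y)=p(y+1/y)$, with $p$ monic. Now $n=\deg p$, and $S$ is the set of these degrees.

The numbers $\zeta$ for which all ratios $f/\tilde f$ are invariant under $y\mapsto\zeta y$ form a finite group, of order $k$ say. By Lemma \ref{Lur} we may pass to the variable $y^k+y^{-k}$, replacing $y,q$ by $y^k,q^k$. This preserves our hypotheses. So we assume that {\it this group is trivial}.

By Lemma \ref{ind}(a) and Cramer's rule, the coefficients of the equation for $p$ are, for large $s$, values of uniquely determined rational functions of $y$. Using the same letters for them, we have
\begin{equation}\label{L}
Lf:=A(y)f(qy)+B(y)f(y)+C(y)f(y/q)=\lambda f(y),
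\end{equation}
with $C(y)=A(1/y)\ne0$ and $B(y)=B(1/y)$. A pole of a coefficient at $\infty$ would give a nontrivial relation between $q^n,1,q^{-n}$ for all $n\in S$. So the values $a,b,c$ of $A,B,C$ at $\infty$ are finite, and
$$\lambda=aq^n+b+cq^{-n}.$$
Interchanging $q$ and $1/q$ if necessary, we assume $c\ne0$. We shall compare $L$ with an {\it Askey-Wilson operator}
\begin{equation}\label{L0}
L_0=A_0(y)(T-1)+A_0(1/y)(T^{-1}-1)+\mathrm{const},\qquad A_0=\frac{H(y)}{(1-y^2)(1-qy^2)},
\end{equation}
where $Tf(y)=f(qy)$ and $H\ne0$ is a polynomial of degree at most four. This class of operators is unchanged by $q\mapsto1/q$.

The problem is algebraic, so we are free to choose the absolute value on $\C$. If $q$ is transcendental, identify $\C$ with the completed field of Puiseux series in $q$ over $\overline\Q$. The absolute value is then trivial on $\Q$. If $q$ is algebraic, it is not a root of unity, so $|q|<1$ at some place of $\Q(q)$. Identify $\C$ with $\C$ or $\C_p$ accordingly. In all cases the field is complete and $|q|<1$. ``Holomorphic'' refers to convergent power series. The function theory used below, including Weierstrass preparation, is valid in each case \cite{FP}.

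Choose $\epsilon$ so small that the zeros and poles of $A,B,C$ in $\C^*$ lie in $\epsilon<|y|<1/\epsilon$ (for $B$, only the poles matter). Put $t=1/\lambda$. By the contraction principle, the equation
\begin{equation}\label{rho}
\rho(y)=C(qy)/D(qy),\qquad D=\lambda-B-A\rho,
\end{equation}
has a solution $\rho=O(t)$, holomorphic for $|y|\le\epsilon$ and small $t$. For fixed $y\ne0$ it is not rational in $\lambda$. Indeed, (\ref{rho}) would otherwise give $\deg\rho(q^iy)=\deg\rho(q^{i+1}y)+1$ for all $i\ge0$.

Put $Y=(f(y),f(qy))^{\rm T}$, $\ell=(-\rho,1)$ and $F=\ell Y$. Equations (\ref{L}) and (\ref{rho}) give $F(qy)=F(y)D(qy)/A(qy)$. Hence for large $n\in S$ and $|y|\le\epsilon$,
\begin{equation}\label{F}
F(y)=c_ny^{-n}\Phi(y,t),\qquad\Phi=\prod_{i\ge1}\frac{A(q^iy)D(0)}{A(0)D(q^iy)},\qquad c_n\ne0 .
\end{equation}
The function $\Phi$ is holomorphic and has no zeros.

Write (\ref{L}) as $Y(qy)=M(y)Y(y)$. The matrix $M$ is polynomial in $\lambda$, and $\det M=C(qy)/A(qy)$. Let $J$ be the matrix exchanging the two coordinates. Then $Y(1/(qy))=JY(y)$ and $JM(1/(q^2y))J=M(y)^{-1}$.

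Fix a large integer $K$ and put $y^*=q^{K-1}/y$. On the annulus $\mathcal A$ given by $|q|^{K/2+1}\le|y|\le|q|^{K/2-1}$, both $|y|$ and $|y^*|$ are less than $\epsilon$, and
$$Y(y^*)=G(y)Y(y),\qquad G=JM(q^{-K}y)^{-1}\cdots M(q^{-1}y)^{-1}.$$
Define $\kappa(y,t)$ and $\Pi(y,t)$ by $\ell(y^*)G(y)=\kappa\ell(y)+(\Pi,0)$. Then
\begin{equation}\label{key}
F(y^*)=\kappa F(y)+\Pi f(y),\qquad t^K\Pi\big|_{t=0}=1\Big/\prod_{i=0}^{K-1}C(q^{-i}y).
\end{equation}
For $y_0\in\mathcal A$, let $\nu(y_0)$ be the sum of the orders of $C$ at the points of the orbit $y_0q^{\mathbb Z}$.

\begin{lem}\label{zeros}
For small $t\ne0$, the order of $\Pi(\cdot,t)$ at each $y_0\in\mathcal A$ is $-\nu(y_0)$. Moreover $\nu(y_0)\ge-1$, and if $\nu(y_0)=-1$, then $G(y_0)\in GL_2(\C[\lambda])$.
\end{lem}
\pf Let $\tau=q^{n/d}$ for a fixed integer $d\geq1$. We need two facts, both for large $n\in S$.

(D1) {\it If $\alpha^n=\kappa_0+O(n|\tau|)$ with $\kappa_0\ne0$, and $\alpha$ is algebraic in the archimedean case, then $\alpha$ is a root of unity.} Indeed, $|\alpha|=1$ and $|\alpha^{n'-n}-1|=O(n|q|^{n/d})$ for $n<n'$ in $S$. Suppose that $\alpha$ is not a root of unity. If the absolute value is trivial on $\Q$, then $|\alpha^h-1|$ is bounded below, a contradiction. Otherwise $|\alpha^h-1|\ge\mathrm{const}\cdot h^{-C}$, by (BF) or by the $p$-adic logarithm. This contradicts (\ref{sparse}).

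(D2) {\it No convergent Laurent series in $\tau$, with at most a pole at $0$, takes the value $n$ for all large $n\in S$.} In the archimedean case such a series is bounded or grows exponentially in $n$. In the other cases it would be holomorphic, giving $|n'-n|=O(|q|^{n/d})$. But $|n'-n|=1$ if the absolute value is trivial on $\Q$, and $|n'-n|\ge1/n'$ in the $p$-adic case.

Let $h$ be the order of the pole of $G$ at $y_0$, with $\lambda$ an indeterminate. Like $\nu$, it depends only on the orbit. By (\ref{F}), $Y(y_0)$ and $Y(y_0^*)$ are nonzero. Hence $h\ge0$. By (\ref{key}) and Weierstrass preparation, $(y-y_0)^h\Pi$ has $h-\nu$ zeros $y_1$ tending to $y_0$ as $t\to0$. These account for all zeros in $\mathcal A$, because away from finitely many $y_0$ the function $t^K\Pi$ is uniformly close to its nonvanishing limit. Since $q^n$ is a local parameter at $t=0$, each $y_1$ is a convergent power series in $\tau$ for a suitable $d$.

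Suppose first that $y_1\equiv y_0$. The leading coefficient $G_0$ of $G$ at $y_0$ then satisfies $\ell(y_0^*)G_0(1,\rho(y_0))^{\rm T}=0$. If $G_0$ had rank one, $\rho(y_0)$ or $\rho(y_0^*)$ would be rational in $\lambda$. So $G_0$ has rank two. Its determinant does not depend on $\lambda$, whence $G_0\in GL_2(\C[\lambda])$. As $Y(y_0)\ne0$ and $Y(y^*_0)$ is finite, $h=0$.

Thus $G$ is regular at every zero $y_1$ for small $\tau\neq0$, whether $y_1$ is constant or not. Now (\ref{F}) and (\ref{key}) give, for large $n\in S$,
$$(y_1/y_1^*)^n=\kappa(y_1,t)\Phi(y_1,t)/\Phi(y_1^*,t)=\kappa_0\tau^r\psi(\tau),$$
where $\kappa_0\ne0$, $r\in\mathbb Z$, and $\psi$ is a convergent series with $\psi(0)=1$. Put $\alpha=y_0^2q^{1-K-r/d}$. Then
\begin{equation}\label{quant}
\alpha^n(y_1/y_0)^{2n}=\kappa_0\psi(\tau).
\end{equation}
In particular $|y_0|\in|q|^\Q$. This conclusion used only the algebraic condition $h>\nu$. So it also holds for all conjugates of $y_0$ under automorphisms of $\C$ fixing $q$. In the archimedean case $y_0$, and with it $\alpha$, is therefore algebraic.

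By (D1), $\alpha$ is a root of unity, and $\alpha^n=\kappa_0$ for large $n\in S$. Now (\ref{quant}) gives $2n\log(y_1/y_0)=\log\psi(\tau)$, and (D2) forces $y_1\equiv y_0$. This proves the first assertion. It also shows that either $\nu=h\ge0$, or $\nu<0$, $h=0$ and $G(y_0)\in GL_2(\C[\lambda])$.

If $\nu\le-2$, then $\Pi$ has a multiple zero at $y_0$. Taking the logarithmic derivative of (\ref{key}) there, we get $2n/y_0=\partial_y\log\big(\kappa\Phi(y)/\Phi(y^*)\big)\big|_{y_0}$. This contradicts (D2). \eop

\begin{lem}\label{refl}
If $\nu(y_0)=-1$, then $y_0^2\in q^{\mathbb Z}$.
\end{lem}
\pf We adapt the argument of Serret's theorem on equivalent continued fractions. Consider (\ref{L}) on the points $q^iy_0$, $i\ge0$, over the field $\C((1/\lambda))$. Let $R_i$ and $U_i$ be the solutions with initial vectors $(1,\rho(y_0))$ and $(0,1)$. Their degrees in $\lambda$ are $-i$ and $i-1$ for $i\ge1$.

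Applying $G(y_0)$ to the initial vectors, we obtain solutions $R^*_i,U^*_i$ on the points $q^iy_0^*$. Since $\Pi(y_0,t)=0$, we have $R^*_{i+1}/R^*_i=\rho(q^iy_0^*)$. So $\deg R_i^*$ falls by one at each step. The degree of the independent solution $U_i^*$ eventually rises by one at each step. Their Casoratian is nonzero and free of $\lambda$, so $\deg(R_i^*U_i^*)=-1$ for large $i$.

Choose $j$ with $\deg R^*_{i+j}=\deg R_i$. For large $i$ the expression $R_iU^*_{i+j}-U_iR^*_{i+j}$ has negative degree. But it is the determinant of the two linear forms that express $f(q^iy_0)$ and $f(q^{i+j}y_0^*)$ in terms of $Y(y_0)$, and these are unimodular rows over $\C[\lambda]$. So it vanishes, and the rows differ by a factor in $\C^*$. Hence all ratios $f/\tilde f$ are invariant under $y\mapsto\zeta y$, where $\zeta=q^jy_0^*/y_0$. By our normalization, $\zeta=1$. \eop

The polynomial $(1-y^2)(1-qy^2)$ has one zero on each of the four orbits with $y^2\in q^{\mathbb Z}$. By Lemmas \ref{zeros} and \ref{refl}, $(1-y^2)(1-qy^2)A(y)$ has nonnegative total order on every orbit. Its degree is at most four. Moving zeros and poles along their orbits, we get
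$$A(y)=A_0(y)\,u(qy)/u(y),$$
with $A_0$ as in (\ref{L0}) and $u$ rational, $u(0)=1$. If $a\ne0$, we move one root of $H$ along its orbit to make $A_0(\infty)=a$. If $a=0$, this holds already.

Choose the constant in (\ref{L0}) so that $L_0$ has the eigenvalues $aq^n+b+cq^{-n}$. For all large $n$ it has a monic eigenfunction $f^0_n$ of degree $n$ in $y+1/y$, the Askey-Wilson polynomial. Lemma \ref{zeros} applies to $L_0$ too, with the same function $\nu$. We mark the objects attached to $L_0$ by a superscript $0$, and take $\epsilon$ small enough for $L_0$ and $u$ as well.

It remains to construct an intertwining operator. We do so by comparing connection data, in the manner of Birkhoff \cite{Bi}. Fix a large $n\in S$. The row $r=\ell/F$ satisfies $r(qy)M(y)=r(y)$, and so extends meromorphically to $\C^*$. Let $Z$ be the matrix with rows $r(y)$ and $r(1/(qy))J$. Then
$$Z(qy)M(y)=Z(y),\qquad ZY=(1,1)^{\rm T},\qquad\det Z=-\frac{\Pi}{F(y)F(y^*)}\ \mbox{ on }\mathcal A .$$
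The matrix $X=Z^{-1}Z^0$ satisfies $XY^0=Y$, $rX=r^0$ and
\begin{equation}\label{X}
X(qy)M^0(y)=M(y)X(y),\qquad X(1/(qy))=JX(y)J .
\end{equation}
By Lemma \ref{zeros}, $\det X$ has no zeros or poles on $\mathcal A$. The function $u(qy)u(1/y)\det X$ is invariant under $y\mapsto qy$ by (\ref{X}). So it is a nonzero constant.

For $0<|y|\le\epsilon$, the matrix $X$ sends $Y^0$ to $Y$, and it sends $(1,\rho^0)^{\rm T}$ to $(F^0/F)\det X\cdot(1,\rho)^{\rm T}$. The two vectors $(1,\rho^0)^{\rm T}$ and $Y^0$ have determinant $F^0$. By (\ref{F}), the quotients $Y/F^0$, $Y^0/F^0$ and $F^0/F$ are holomorphic for $|y|\le\epsilon$. Hence $X$ is holomorphic for $0<|y|\le\epsilon$, and its pole at $0$ has order bounded independently of $n$. By (\ref{X}) the same holds near $\infty$, and the remaining poles are bounded by a fixed divisor. Thus $X$ belongs to a finite-dimensional space of rational matrices which does not depend on $n$.

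On this space (\ref{X}) is a linear system with coefficients polynomial in $\lambda$. It has a nonzero solution for infinitely many $\lambda$. So it has a nonzero solution $\sum_iX^{(i)}(y)\lambda^i$, whose first row is nonzero by (\ref{X}). Put
$$W=\sum_i\big(X^{(i)}_{11}(y)+X^{(i)}_{12}(y)T\big)L_0^i .$$
The operators $L_0^i,TL_0^i$ are independent over $\C(y)$, so $W\ne0$. For all large $n$, $Wf_n^0$ solves (\ref{L}) with the eigenvalue of $f_n^0$. Lemma \ref{ind}(a) now gives $LW=WL_0$, and also $Wf^0_n\ne0$ for large $n$.

Both $Wf_n^0$ and $f$ are invariant under $y\mapsto1/y$, and their poles in $\C^*$ are bounded by a fixed divisor. A nonzero function with these properties grows at $\infty$ like $y^{n'}$, with $n'$ bounded below. If it solves (\ref{L}) with the eigenvalue of $f_n^0$ and $n$ is large, then $n'=n$. Subtracting leading terms, we see that $f$ is a multiple of $Wf_n^0$. We have proved

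\begin{tm}
In Theorem 1, suppose that the grid $x(s)$ is $q$-quadratic, and that $q$ is transcendental or (\ref{sparse}) holds. Then $\phi$ and $g$ can be chosen, with $q$ replaced by a power if necessary, so that the following is true. The equation for the polynomials $p$ has the form (\ref{L}). There are an Askey-Wilson operator $L_0$ and a nonzero $q$-difference operator $W$ with rational coefficients such that
$$LW=WL_0 .$$
For all but finitely many eigenvalues, $p(y+1/y)$ is a multiple of $Wf^0_n$, where $f^0_n$ is the Askey-Wilson polynomial of degree $n=\deg p$.
\end{tm}

Thus $L$ is Darboux connected to $L_0$, in the sense used in \cite{GGM} for differential operators.

\section{Concluding remarks}
The following examples show that Theorem 1 is sharp. Let $C_n(x)$ be the Charlier polynomials.

{\it No finite number of eigenvalues suffices.} For any $N$, the polynomials $z^NC_n(1/z)$, $0\le n\le N$, solve one equation (\ref{main}) on the grid $z(s)=1/(s+1)$. For nonconstant $\phi$, the sequence $\phi(z(s))$ converges at a power rate, which no AW-grid does.

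{\it The polynomials $\phi$ and $g$ are arbitrary.} Start with an equation on an AW-grid $x(s)$, and for each large $s$ let $z(s)$ be any root of $\phi(z)=x(s)$. The polynomials $g(z)p(\phi(z))$ solve an equation (\ref{main}) on this grid.

{\it Finitely many eigenvalues may be exceptional.} Let $q=2$ and $\zeta=\exp(2\pi i/3)$. Put $z(s)=q^s$ for even $s$ and $z(s)=\zeta q^s$ for odd $s$. The equation
$$P(z(s+1))-q^2P(z(s-1))=\lambda P(z(s))$$
is solved by all $z^{3k}$, and also by $z$, with $\lambda=0$. If (ii) held for all eigenvalues, then $\deg\phi=1$. But $z(s)$ is not an AW-grid.

{\it Initial points may be exceptional.} Put $z(s)=s-1$ for $s\ge1$, and let $z(0)$ be any non-integer. The polynomials $(z-z(0))C_n(z)$ solve an equation (\ref{main}) in which $C(1)$ is arbitrary.

Theorem 2 shows that large gaps on the $q$-quadratic grid are only apparent. The functions $Wf_n^0$ exist for all large $n$, and they become polynomials after multiplication by one common denominator.

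Two questions remain open. First, for algebraic $q$ we have not removed (\ref{sparse}). It fails only if $N_{k+1}\ge\exp(cN_k)$ for some $c>0$ and all large $k$. To exclude such sequences by our method, one would have to bound $|\alpha^n-\kappa_0|$ from below in (\ref{quant}), where $\kappa_0$ involves infinite products. Second, Theorem 1 covers all AW-grids, but we have identified the polynomials only on the $q$-quadratic one.

\end{document}
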